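\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{}
\renewcommand{\thecondition}{H\arabic{condition}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sp}{\mathbb S^{d-1}_+}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathds 1}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the critical tail asymptotics]
{A short proof of the tail asymptotics for\\ multidimensional affine stochastic recursions\\ in the critical case}
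\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\nu$ be an invariant Radon measure of the recursion $V_n=A_nV_{n-1}+B_n$, driven by positive random matrices with zero top Lyapunov exponent and by nonnegative random vectors. Grama, Mentemeier and Xiao proved that, as $t\to\infty$, the $\nu$-mass of the slab $\{z:\scal{x}{z}\in t[a,b]\}$ stays between two positive multiples of $\log(b/a)$. We give a short, self-contained proof based on a discrete Tanaka formula and a maximum principle. It uses no ladder epochs, renewal theory or local limit theorems. The same argument shows that the mass converges, identifies the limit, and requires only second logarithmic moments.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$, and let $(A_n,B_n)_{n\ge1}$ be independent copies of a pair $(A,B)$, where $A$ is a random $d\times d$ matrix with positive entries and $B$ is a random vector in $\R^d_+=[0,\infty)^d$. The two components may be dependent. The affine stochastic recursion
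\[
V_n=A_nV_{n-1}+B_n
\]
defines a Markov chain on $\R^d_+$. A Radon measure $\nu$ on $\R^d_+$ is invariant for this chain if
\begin{equation}\label{eq:inv}
\int f(z)\,\nu(dz)=\E\int f(Az+B)\,\nu(dz)
\end{equation}
for all compactly supported Borel functions $f\ge0$, and hence for all Borel functions $f\ge0$. How $\nu$ behaves at infinity depends on the top Lyapunov exponent
\begin{equation}\label{eq:lyap}
\lambda=\lim_{n\to\infty}\frac1n\,\E\log\|A_n\cdots A_1\|,
\end{equation}
which is also the almost sure limit of $\frac1n\log\|A_n\cdots A_1\|$, see \cite{FK60}. In the \emph{contractive regime} $\lambda<0$ there is an invariant probability measure, and Kesten \cite{Kes73} gave conditions under which its tails are of power type. We refer to \cite{BDM16} for this theory.

In the \emph{critical regime} $\lambda=0$ the invariant measure has infinite mass. For scalar $A$, its existence and uniqueness are due to Babillot, Bougerol and Elie \cite{BBE97}. That it behaves at infinity like a multiple of $dr/r$ was shown by Buraczewski \cite{Bur07} and by Brofferio, Buraczewski and Damek \cite{BBD12}. Kolesko \cite{Kol13} treated similarity matrices, and \cite{BB15} covers more general one-dimensional systems.

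For positive matrices, Brofferio, Peign\'e and Pham \cite{BPP21} proved existence and uniqueness of $\nu$, and compared the mass of large annuli with a slowly varying function. (For existence and uniqueness in the case of invertible matrices, see \cite{ABP26}.) Grama, Mentemeier and Xiao \cite[Theorem 2.1]{GMX26} then found constants $0<c_1\le C_1<\infty$ such that
\begin{equation}\label{eq:GMX}
\begin{split}
c_1\log\frac ba&\le\liminf_{t\to\infty}\nu\big(\{z:\scal{x}{z}\in t[a,b]\}\big)\\
&\le\limsup_{t\to\infty}\nu\big(\{z:\scal{x}{z}\in t[a,b]\}\big)\le C_1\log\frac ba
\end{split}
\end{equation}
for all $0<a<b$ and all $x$ in the support of the stationary law $\pi$ of the transposed projective chain. Theirs is the only proof of \eqref{eq:GMX} that we know of. It starts from the slow variation result of \cite{BPP21} and stops a Poisson equation at a ladder epoch. It relies on a conditioned local limit theorem, a killed renewal estimate and a recurrence theorem for products of random matrices. Whether one can take $c_1=C_1$ is left open there.

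We prove \eqref{eq:GMX}, with $c_1=C_1$, without any of these tools. The idea is to replace $\log|z|$ by
\[
h(z)=\int\log\scal{x}{z}\,\pi(dx),
\]
which is within a bounded distance of it and satisfies $\E h(Az)=h(z)$ exactly. We then apply \eqref{eq:inv} to the test function $(t-h^+)^+$. This function has compact support, so no prior information on the growth of $\nu$ is needed. The resulting identity (Lemma \ref{Lem-Tanaka}) bounds the mass of an annulus by the masses of the annuli inside it, with summable weights, and so these masses are bounded. A maximum principle shows that the accumulation points of the dilations of $\nu$ are dilation invariant. Passing to the limit in the same identity then determines them.

The ingredients have well-known antecedents. The function $h$ is the explicit solution of the cohomological equation used by Benoist and Quint \cite{BQ16} for the central limit theorem. Lemma \ref{Lem-Tanaka} is the classical discrete Tanaka formula, integrated against $\nu$. Test functions and the Choquet--Deny equation are used to estimate Green functions of transient chains on the line by Korshunov \cite{Kor08} and by Denisov, Korshunov and Wachtel \cite{DKW20}. Accumulation points of dilations of $\nu$ are studied in \cite{BBE97,BBD12,GMX26}. Our maximum principle adapts to matrices the usual proof of the Choquet--Deny lemma \cite[Section XI.2]{Fel71}.

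Section \ref{Sec-results} contains the assumptions and the statements. Section \ref{Sec-prelim} establishes the properties of $h$ and the Tanaka identity, and Section \ref{Sec-proof} proves the theorems.

\section{Notation, assumptions and main results}\label{Sec-results}

\subsection{Notation}
We write $|z|=\sum_i|z_i|$, $\one=(1,\ldots,1)$ and $u^\pm=\max\{\pm u,0\}$, and put
\[
\cC=\R^d_+\setminus\{0\},\qquad \Sp=\{z\in\cC:|z|=1\}.
\]
For a matrix $g$ with nonnegative entries, let $\|g\|$ and $\iota(g)$ be its largest and smallest column sums, so that
\[
\iota(g)|z|\le|gz|\le\|g\|\,|z|,\qquad z\in\R^d_+ .
\]
When $\iota(g)>0$, let $N(g)=\max\{\|g\|,\iota(g)^{-1}\}\ge1$ and $g\cdot x=gx/|gx|$ for $x\in\Sp$.

The law of $A$ is denoted by $\overline\mu$. Its support is taken in the set of nonnegative matrices with no zero row or column, and $\Gamma$ is the semigroup generated by this support. The spectral radius of $g$ is $\lambda_g$. We use the Perron--Frobenius theorem in the following form: if $g$ has positive entries, then $\lambda_g^{-n}g^n$ converges to a matrix with positive entries.

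\subsection{Assumptions}
The first condition is that of Furstenberg and Kesten.

\begin{condition}\label{H-FK}
There is $\varkappa>1$ such that every $g\in\supp\overline\mu$ satisfies $\max_{i,j}g_{i,j}\le\varkappa\min_{i,j}g_{i,j}$.
\end{condition}

The others concern moments, non-arithmeticity and criticality.

\begin{condition}\label{H-mom}
$\E\big[(\log N(A))^2+(\log^+|B|)^2\big]<\infty$, $\ \P(\iota(A)>1)>0$ and $\P(B\ne0)>0$.
\end{condition}

\begin{condition}\label{H-dense}
The numbers $\log\lambda_g$, $g\in\Gamma$, generate a dense subgroup of $\R$.
\end{condition}

\begin{condition}\label{H-crit}
$\lambda=0$.
\end{condition}

All four follow from the assumptions A1--A6 of \cite{GMX26}. Indeed, \ref{H-FK} and \ref{H-crit} are A5 and A4. Condition \ref{H-mom} is weaker than A2, which asks for power moments of $N(A)$, $|B|$ and $|B|^{-1}$. Condition \ref{H-dense} is A3, except that A3 uses the closure of $\Gamma$; this makes no difference because $g\mapsto\lambda_g$ is continuous. Under A1--A6, a non-zero invariant Radon measure exists and is unique up to a factor \cite[Theorem 1.1]{BPP21}. Our proof does not use this fact, since it applies to any such measure.

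Set $\epsilon=1/(\varkappa d)$. By \ref{H-FK}, the maps $x\mapsto A\cdot x$ and $x\mapsto A^\top\cdot x$ send $\Sp$ into the compact set $\{x\in\Sp:\min_ix_i\ge\epsilon\}$. By Birkhoff's theorem \cite{Bir57}, they contract Hilbert's projective metric on this set by the factor $(\varkappa-1)/(\varkappa+1)$. Each of the two random maps therefore has a unique stationary probability measure on $\Sp$; see also \cite[Theorem 2.1]{HH08}. We write $\widetilde\pi$ for that of $A$ and $\pi$ for that of $A^\top$. In particular,
\begin{equation}\label{eq:supp}
\epsilon|z|\le\scal{x}{z}\le|z|,\qquad x\in\supp\pi,\ z\in\R^d_+ .
\end{equation}

\subsection{Main results}
The first theorem contains \eqref{eq:GMX}, as well as the radial estimate of \cite[Theorem 2.2]{GMX26}.

\begin{theorem}\label{Thm-tails}
Assume \ref{H-FK}--\ref{H-crit}, and let $\nu$ be a non-zero invariant Radon measure on $\R^d_+$. There is a constant $C\in(0,\infty)$ such that, for all $0<a<b$ and every $x\in\Sp$ with positive coordinates, in particular for every $x\in\supp\pi$,
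\[
\lim_{t\to\infty}\nu\big(\{z:\scal{x}{z}\in t[a,b]\}\big)
=\lim_{t\to\infty}\nu\big(\{z:|z|\in t[a,b]\}\big)=C\log\frac ba .
\]
\end{theorem}

We deduce it from the convergence of the dilations of $\nu$. For $z\in\R^d_+$ define
\[
h(z)=\int\log\scal{x}{z}\,\pi(dx),\qquad H(z)=h(z)^+,\qquad D(z)=\E H(Az+B)-H(z),
\]
with $h(0)=-\infty$, and put
\[
K=\int D\,d\nu,\qquad \sigma^2=\int_{\Sp}\E\big(h(Au)-h(u)\big)^2\,\widetilde\pi(du).
\]

\begin{theorem}\label{Thm-vague}
Under the assumptions of Theorem \ref{Thm-tails}, both $K$ and $\sigma^2$ lie in $(0,\infty)$, and for every $\varphi\in C_c(\cC)$,
\[
\lim_{t\to\infty}\int\varphi(z/t)\,\nu(dz)=\frac{2K}{\sigma^2}\int_{\Sp}\int_0^\infty\varphi(ru)\,\frac{dr}{r}\,\widetilde\pi(du).
\]
The constant in Theorem \ref{Thm-tails} is $C=2K/\sigma^2$.
\end{theorem}

Here and below, functions in $C_c(\cC)$ are given the value $0$ at the origin.

\section{Preliminaries}\label{Sec-prelim}

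The assumptions of Theorem \ref{Thm-tails} are in force for the rest of the paper. All error terms will be controlled by the random variable
\[
Z=\log\big(\epsilon^{-1}N(A)+|B|\big)\ge0,
\]
which satisfies $\E Z^2<\infty$ by \ref{H-mom}.

\subsection{A harmonic substitute for the logarithm of the norm}
The function $h$ is continuous on $\cC$ and nondecreasing in each coordinate. By its definition and \eqref{eq:supp},
\begin{equation}\label{eq:h}
h(\one)=0,\qquad h(rz)=h(z)+\log r\quad(r>0),\qquad \epsilon|z|\le e^{h(z)}\le|z| .
\end{equation}
Hence the sets $\{H\le R\}$ are compact in $\R^d_+$, and the sets $\{|h|\le R\}$ are compact in $\cC$ and exhaust it. Moreover,
\begin{equation}\label{eq:hA}
\epsilon\,\iota(A)\,e^{h(z)}\le e^{h(Az)}\le|Az|\le\epsilon^{-1}\|A\|\,e^{h(z)} .
\end{equation}

\begin{lemma}\label{Lem-harmonic}
For every $z\in\cC$, we have $|h(Az)-h(z)|\le Z$ and $\E h(Az)=h(z)$.
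\end{lemma}

\begin{proof}
The bound follows from \eqref{eq:hA}. Since $|A^\top x|=\scal{x}{A\one}$ for $x\in\Sp$,
\[
\log\scal{x}{Az}=\log\scal{A^\top\cdot x}{z}+\log\scal{x}{A\one}.
\]
Integrating against $\pi\otimes\P$ and using the stationarity of $\pi$, we get $\E h(Az)=h(z)+\beta$, where $\beta=\E h(A\one)$. By iteration, $\E h(A_n\cdots A_1\one)=n\beta$. As $\|g\|\le|g\one|\le d\|g\|$, it follows from \eqref{eq:h} and \eqref{eq:lyap} that $\beta=\lambda=0$.
\end{proof}

Next we show that the drift $D$ of $H$ is nonnegative, and summable on the logarithmic scale. Let
\[
\omega(u)=\E\log\big(1+e^{2Z-u}\big),\qquad u\ge0 .
\]
This function is decreasing, and the inequality $\log(1+e^v)\le v^++e^{-|v|}$ gives
\begin{equation}\label{eq:omega}
\sum_{j\ge0}\omega(j)\le\E\big[2Z(2Z+1)\big]+4<\infty .
\end{equation}

\begin{lemma}\label{Lem-drift}
For every $z\in\R^d_+$,
\begin{equation}\label{eq:jump}
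|H(Az+B)-H(z)|\le Z\qquad\text{and}\qquad 0\le D(z)\le\omega(H(z)).
\end{equation}
Moreover, $D(z)>0$ whenever $h(z)\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:h} and \eqref{eq:hA}, we have $e^{h(Az+B)}\le|Az|+|B|\le e^{Z+H(z)}$ and $h(Az+B)\ge h(Az)\ge h(z)-Z$. This proves the first bound. If $h(z)<0$, then $H(z)=0$, so $0\le D(z)\le\E Z\le\omega(0)$.

Suppose that $h(z)\ge0$. By Lemma \ref{Lem-harmonic},
\[
D(z)=\E\big[H(Az+B)-h(Az)\big].
\]
This is positive, because $H\ge h$ and $h(Az+B)>h(Az)$ on the event $\{B\ne0\}$. For the upper bound, note that $H(w)\le h(w+\one)$ for all $w\in\R^d_+$, since $h$ is monotone and $h(\one)=0$. For $x\in\supp\pi$,
\[
\frac{\scal{x}{Az+B+\one}}{\scal{x}{Az}}\le1+\frac{1+|B|}{\epsilon\,\iota(A)|z|}\le1+e^{2Z-h(z)} .
\]
Taking logarithms and integrating against $\pi\otimes\P$ gives $D(z)\le\omega(h(z))$.
\end{proof}

\subsection{The Tanaka identity}
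For $u,v\in\R$, let
\[
\ell(u,v)=v^--u^-+(v-u)\ind_{\{u<0\}}=v^+\ind_{\{u<0\}}+v^-\ind_{\{u\ge0\}} .
\]
This is the overshoot over the level $0$ of a jump from $u$ to $v$. From the second expression,
\begin{equation}\label{eq:ell}
0\le\ell(u,u+y)\le|y|\,\ind_{\{|u|\le|y|\}},\qquad \int_\R\ell(u,u+y)\,du=\frac{y^2}{2}.
\end{equation}

\begin{lemma}\label{Lem-Tanaka}
For every $t>0$,
\begin{equation}\label{eq:Tanaka}
\E\int\ell\big(H(z)-t,\,H(Az+B)-t\big)\,\nu(dz)=\int_{\{H<t\}}D\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
The function $f=(H-t)^-$ is bounded and has compact support in $\R^d_+$. By the first expression for $\ell$,
\[
\E\,\ell\big(H(z)-t,\,H(Az+B)-t\big)=\E f(Az+B)-f(z)+D(z)\ind_{\{H(z)<t\}} .
\]
By \eqref{eq:inv}, the first two terms on the right have the same finite $\nu$-integral.
\end{proof}

\section{Proof of the main results}\label{Sec-proof}

\subsection{A uniform bound for annuli}

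\begin{proposition}\label{Prop-bound}
There is $M<\infty$ such that
\begin{equation}\label{eq:bound}
\nu\big(\{|H-s|\le R\}\big)\le M(R+1),\qquad s,R\ge0 .
\end{equation}
Moreover, $0<K<\infty$.
\end{proposition}

\begin{proof}
The masses $m_j=\nu(\{j\le H<j+1\})$, $j\ge0$, are finite because $\nu$ is Radon. To prove \eqref{eq:bound}, it suffices to show that they are bounded.

\textbf{Step 1}. Suppose first that $p=\P(\epsilon\,\iota(A)\ge e^2)>0$. If $j\ge1$ and $j\le H(z)<j+1$, then \eqref{eq:hA} gives $H(Az+B)\ge j+2$ on the event $\{\epsilon\,\iota(A)\ge e^2\}$. The integrand in \eqref{eq:Tanaka} with $t=j+1$ is then at least $1$. Hence, by \eqref{eq:jump},
\[
p\,m_j\le\sum_{i=0}^{j}\omega(i)\,m_i,\qquad j\ge1 .
\]
By \eqref{eq:omega} we can choose $k\ge1$ with $\sum_{i\ge k}\omega(i)\le p/2$. Then $M_n=\max_{1\le j\le n}m_j$ satisfies
\[
pM_n\le\sum_{i<k}\omega(i)\,m_i+\frac p2M_n ,
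\]
so $M_n$ is bounded in $n$.

\textbf{Step 2}. In general, \ref{H-mom} provides $\theta>1$ with $\P(\iota(A)\ge\theta)>0$. Choose $n$ with $\epsilon\theta^n\ge e^2$, and let $z\mapsto A'z+B'$ be the composition of $n$ independent steps of the recursion. Since $\iota$ is supermultiplicative, $\P(\epsilon\,\iota(A')\ge e^2)>0$. The pair $(A',B')$ leaves $\nu$ invariant, and satisfies $\E h(A'z)=h(z)$ and $\P(B'\ne0)>0$. Since $N$ is submultiplicative, its variable $Z'$ is at most a sum of $n$ copies of $Z$, so $\E Z'^2<\infty$. These are the only properties of $(A,B)$ used in Lemmas \ref{Lem-drift} and \ref{Lem-Tanaka}. Step 1 therefore applies to $(A',B')$, with the same $h$ and the same $m_j$, and \eqref{eq:bound} follows.

\textbf{Step 3}. We return to the pair $(A,B)$. By \eqref{eq:jump} and \eqref{eq:omega}, $K\le\sum_j\omega(j)m_j<\infty$. Since $\nu\ne0$ and $\P(B\ne0)>0$, invariance gives $\nu(\{|z|\ge r\})>0$ for some $r>0$. It also gives
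\[
\nu(\{|z|\ge\theta r\})\ge\P(\iota(A)\ge\theta)\,\nu(\{|z|\ge r\})\qquad\text{for all } r>0 .
\]
Thus $\nu$ has unbounded support. In particular $\nu(\{h\ge0\})>0$, and $K>0$ by Lemma \ref{Lem-drift}.
\end{proof}

\subsection{Accumulation points of the dilated measures}
For $s\ge0$, define a Radon measure $\nu_s$ on $\cC$ by $\int\varphi\,d\nu_s=\int\varphi(e^{-s}z)\,\nu(dz)$. Since $|H-s|\le|h-s|$, the bound \eqref{eq:bound} gives $\nu_s(\{|h|\le R\})\le M(R+1)$. So the family $(\nu_s)$ is relatively compact in the vague topology, which is metrizable. The set $\cL$ of its accumulation points as $s\to\infty$ is nonempty, compact, and stable under all dilations $z\mapsto rz$, $r>0$.

We now pass to the limit in \eqref{eq:inv} and \eqref{eq:Tanaka}. To remove the discontinuity of $\ell$ at $u=0$, we use the continuous function
\[
\bar\ell(u,v)=\int_0^1\ell(u-r,v-r)\,dr .
\]
By \eqref{eq:ell},
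\begin{equation}\label{eq:ellbar}
0\le\bar\ell(u,u+y)\le|y|\,\ind_{\{|u|\le|y|+1\}},\qquad\int_\R\bar\ell(u,u+y)\,du=\frac{y^2}{2}.
\end{equation}

\begin{lemma}\label{Lem-limit}
Every $\eta\in\cL$ satisfies
\begin{align}
\E\int\varphi(Az)\,\eta(dz)&=\int\varphi\,d\eta,\qquad\varphi\in C_c(\cC),\label{eq:lim-inv}\\
\E\int\bar\ell\big(h(z),h(Az)\big)\,\eta(dz)&=K.\label{eq:lim-Tanaka}
\end{align}
\end{lemma}

\begin{proof}
Let $s\to\infty$ along a sequence such that $\nu_s\to\eta$. In both cases we first take the limit for fixed $(A,B)$, and then apply dominated convergence under $\E$.

Let $\varphi$ be supported in $\{|h|\le R\}$. By \eqref{eq:inv},
\[
\int\varphi\,d\nu_s=\E\int\varphi\big(e^{-s}(Az+B)\big)\,\nu(dz).
\]
For fixed $(A,B)$ and large $s$, the functions $z\mapsto\varphi(Az+e^{-s}B)$ vanish outside a fixed compact subset of $\cC$, and they converge uniformly to $\varphi(Az)$. Hence the inner integral tends to $\int\varphi(Az)\,\eta(dz)$. By \eqref{eq:jump}, its integrand vanishes unless $|H(z)-s|\le R+Z$. By \eqref{eq:bound}, it is therefore bounded by the integrable variable $\|\varphi\|_\infty M(R+Z+1)$. This proves \eqref{eq:lim-inv}.

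Averaging \eqref{eq:Tanaka} over $t\in[s,s+1]$, we obtain
\[
\E\int\psi_s(e^{-s}z)\,\nu(dz)\longrightarrow K,\qquad\text{where}\quad
\psi_s(z)=\bar\ell\big(H(e^sz)-s,\,H(e^sAz+B)-s\big).
\]
By \eqref{eq:jump} and \eqref{eq:ellbar}, $\psi_s(e^{-s}z)\le Z\,\ind_{\{|H(z)-s|\le Z+1\}}$. So the inner integral is at most $MZ(Z+2)$, which is integrable. Fix $(A,B)$ and let $s>2Z+1$. Then $\psi_s$ vanishes outside the compact set $\{|h|\le Z+1\}$, and on this set it equals $\bar\ell\big(h(z),h(Az+e^{-s}B)\big)$. Thus $\psi_s$ converges uniformly to $\bar\ell(h(z),h(Az))$, which vanishes outside the same set. This proves \eqref{eq:lim-Tanaka}.
\end{proof}

The next lemma is the only place where non-arithmeticity is used.

\begin{lemma}\label{Lem-dilation}
Every $\eta\in\cL$ is invariant under all dilations.
\end{lemma}

\begin{proof}
Let $\cS$ be the set of nonnegative matrices $g$ with $0<\|g\|\le\varkappa\,\iota(g)$. It contains the identity and is stable under multiplication by positive scalars, and $\cS_1=\{g\in\cS:\|g\|=1\}$ is compact. By \ref{H-FK}, each column of a matrix in $\supp\overline\mu$ is entrywise at most $\varkappa$ times any other column. Hence $\cS\Gamma\subset\cS$.

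Fix a real function $\varphi\in C_c(\cC)$ and set
\[
F(\eta,g)=\int\varphi(gz)\,\eta(dz),\qquad(\eta,g)\in\cL\times\cS .
\]
As $g$ ranges over a compact subset of $\cS$, the functions $z\mapsto\varphi(gz)$ have a common compact support in $\cC$ and depend continuously on $g$ in the uniform norm. So $F$ is jointly continuous. Multiplying $g$ by $r>0$ has the same effect on $F$ as dilating $\eta$ by $r$. Hence $F$ takes all its values on the compact set $\cL\times\cS_1$, and in particular it is bounded. By \eqref{eq:lim-inv}, $F(\eta,g)=\E F(\eta,gA)$.

Fix $\gamma\in\Gamma$ and put
\[
G(\eta,g)=F(\eta,\lambda_\gamma g)-F(\eta,g).
\]
This is the function $F$ associated with $\varphi(\lambda_\gamma\,\cdot)-\varphi$, so it has the same properties. It attains its maximum $m$ at some point $(\eta_0,g_0)$. Since $m=\E G(\eta_0,g_0A)$ and $G$ is continuous, $G(\eta_0,g_0g)=m$ for all $g\in\supp\overline\mu$. By iteration, the same holds for all $g\in\Gamma$. Thus
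\[
G(\eta_n,g_n)=G(\eta_0,g_0\gamma^n)=m,\qquad n\ge1,
\]
where $g_n=\lambda_\gamma^{-n}g_0\gamma^n$ and $\eta_n\in\cL$ is the dilation of $\eta_0$ by $\lambda_\gamma^n$. By the Perron--Frobenius theorem, $g_n$ converges to a non-zero matrix $g_\infty$, which lies in $\cS$. Since $G$ is uniformly continuous on the compact set $\cL\times\{g_1,g_2,\ldots,g_\infty\}$,
\[
F(\eta_0,\lambda_\gamma^{n+1}g_\infty)-F(\eta_0,\lambda_\gamma^{n}g_\infty)=G(\eta_n,g_\infty)\longrightarrow m .
\]
The increments of a bounded sequence cannot have a non-zero limit, so $m=0$ and $G\le0$. Replacing $\varphi$ by $-\varphi$, we get $G=0$.

Taking for $g$ the identity matrix, we see that every $\eta\in\cL$ is invariant under the dilation by $\lambda_\gamma$. The dilations that preserve $\eta$ form a closed subgroup of $(0,\infty)$, and by \ref{H-dense} it is the whole group.
\end{proof}

\subsection{Proof of Theorems \ref{Thm-tails} and \ref{Thm-vague}}

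\begin{proof}[Proof of Theorem \ref{Thm-vague}]
Let $\eta\in\cL$. By Lemma \ref{Lem-dilation} and the uniqueness of Haar measure, $\eta=\rho(du)\,dr/r$ in the polar coordinates $z=ru$, for some finite measure $\rho$ on $\Sp$.

Apply \eqref{eq:lim-inv} to $\varphi(ru)=\phi(u)\chi(r)$, where $\phi\in C(\Sp)$ and $\chi\in C_c((0,\infty))$ satisfies $\int\chi(r)\,dr/r=1$. This gives $\E\int\phi(A\cdot u)\,\rho(du)=\int\phi\,d\rho$. So $\rho$ is stationary, and $\rho=C\widetilde\pi$ for some $C\ge0$. Since $h(ru)=h(u)+\log r$, it follows from \eqref{eq:lim-Tanaka} and \eqref{eq:ellbar} that
\[
K=C\int_{\Sp}\E\int_\R\bar\ell\big(h(u)+v,\,h(Au)+v\big)\,dv\,\widetilde\pi(du)=\frac{C\sigma^2}{2}.
\]
Now $0<K<\infty$ by Proposition \ref{Prop-bound}, and $\sigma^2\le\E Z^2<\infty$ by Lemma \ref{Lem-harmonic}. Hence $\sigma^2>0$ and $C=2K/\sigma^2$. The relatively compact family $(\nu_s)$ thus has a single accumulation point, and it converges to $C\,\widetilde\pi(du)\,dr/r$. The last assertion of the theorem is verified in the next proof.
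\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-tails}]
Let $q(z)=\scal{x}{z}$ or $q(z)=|z|$. In both cases $q$ is continuous and positive on $\cC$, and $q(rz)=rq(z)$. So $\{a\le q\le b\}$ is a compact subset of $\cC$. Under the measure $C\,\widetilde\pi(du)\,dr/r$, its boundary is a null set and its mass is
\[
C\int_{\Sp}\int_{a/q(u)}^{b/q(u)}\frac{dr}{r}\,\widetilde\pi(du)=C\log\frac ba .
\]
By the vague convergence just proved, $\nu(\{q\in t[a,b]\})=\nu_{\log t}(\{a\le q\le b\})$ tends to this value as $t\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP26}
R.~Aoun, S.~Brofferio and M.~Peign\'e,
Local contraction of stochastic affine recursions of $\R^d$,
arXiv:2611.08806 (2026).

\bibitem{BBE97}
M.~Babillot, P.~Bougerol and L.~Elie,
The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case,
\emph{Ann. Probab.} \textbf{25} (1997), 478--493.

\bibitem{BQ16}
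Y.~Benoist and J.-F.~Quint,
Central limit theorem for linear groups,
\emph{Ann. Probab.} \textbf{44} (2016), 1308--1340.

\bibitem{Bir57}
G.~Birkhoff,
Extensions of Jentzsch's theorem,
\emph{Trans. Amer. Math. Soc.} \textbf{85} (1957), 219--227.

\bibitem{BB15}
S.~Brofferio and D.~Buraczewski,
On unbounded invariant measures of stochastic dynamical systems,
\emph{Ann. Probab.} \textbf{43} (2015), 1456--1492.

\bibitem{BBD12}
S.~Brofferio, D.~Buraczewski and E.~Damek,
On the invariant measure of the random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{48} (2012), 377--395.

\bibitem{BPP21}
S.~Brofferio, M.~Peign\'e and T.~D.~C.~Pham,
On the affine recursion on $\R^d_+$ in the critical case,
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{18} (2021); arXiv:2003.09380.

\bibitem{Bur07}
D.~Buraczewski,
On invariant measures of stochastic recursions in a critical case,
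\emph{Ann. Appl. Probab.} \textbf{17} (2007), 1245--1272.

\bibitem{BDM16}
D.~Buraczewski, E.~Damek and T.~Mikosch,
\emph{Stochastic Models with Power-Law Tails: The Equation $X=AX+B$},
Springer, 2016.

\bibitem{DKW20}
D.~Denisov, D.~Korshunov and V.~Wachtel,
Renewal theory for transient Markov chains with asymptotically zero drift,
\emph{Trans. Amer. Math. Soc.} \textbf{373} (2020); arXiv:1907.07940.

\bibitem{Fel71}
W.~Feller,
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed.,
Wiley, 1971.

\bibitem{FK60}
H.~Furstenberg and H.~Kesten,
Products of random matrices,
\emph{Ann. Math. Statist.} \textbf{31} (1960), 457--469.

\bibitem{GMX26}
I.~Grama, S.~Mentemeier and H.~Xiao,
On the tails of the invariant measure for multidimensional affine stochastic recursions in the critical case,
arXiv:2609.25944 (2026).

\bibitem{HH08}
H.~Hennion and L.~Herv\'e,
Stable laws and products of positive random matrices,
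\emph{J. Theoret. Probab.} \textbf{21} (2008), 966--981.

\bibitem{Kes73}
H.~Kesten,
Random difference equations and renewal theory for products of random matrices,
\emph{Acta Math.} \textbf{131} (1973), 207--248.

\bibitem{Kol13}
K.~Kolesko,
Tail homogeneity of invariant measures of multidimensional stochastic recursions in a critical case,
\emph{Probab. Theory Related Fields} \textbf{156} (2013), 593--612.

\bibitem{Kor08}
D.~Korshunov,
The key renewal theorem for a transient Markov chain,
\emph{J. Theoret. Probab.} \textbf{21} (2008); arXiv:0711.2169.

\end{thebibliography}

\end{document}
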